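\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\medskip}

\begin{document}

\title{Linear degeneracy and quadratic line complexes: \\ a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov and Moss showed that a quasilinear wave equation
$$
\sum_{i,j} f_{ij}(u_{x^1}, \dots, u_{x^n})\, u_{x^ix^j}=0, \qquad n\geq 3,
$$
is linearly degenerate precisely when the null cones of $f_{ij}(p)dp^idp^j$ are the cones of a quadratic line complex in $P^n$. Their argument combines a comparison of coefficients with a differential characterisation of quadratic complexes taken from the literature. We give an elementary proof of the whole statement, including this characterisation. Linear degeneracy says that one polynomial divides another on every plane, hence everywhere. The quotient is a $1$-form, which we show to be closed. Once it is removed by a rescaling, the equation of the complex is obtained by polarisation. The proof covers smooth coefficients of any signature, in all dimensions $n\geq 3$.
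\end{abstract}

\section{Introduction}

This paper concerns the equations
\begin{equation}
f_{ij}(p)\, u_{x^ix^j}=0, \qquad p=(p^1, \dots, p^n)=(u_{x^1}, \dots, u_{x^n}),
\label{u}
\end{equation}
with summation over repeated indices. The matrix $f_{ij}$ is symmetric, and $\det f_{ij}\neq 0$. Its entries are smooth functions on a connected open set ${\cal U}\subset \mathbb{R}^n$; everything below applies equally to holomorphic functions on ${\cal U}\subset\mathbb{C}^n$. Following \cite{B}, we regard $\cal U$ as a part of projective space $P^n$, and attach to (\ref{u}) the conformal class of
\begin{equation}
f_{ij}(p)\,dp^idp^j.
\label{conf}
\end{equation}

Line geometry is a classical source of such conformal classes \cite{Jessop}. A quadratic line complex consists of the lines in $P^n$ whose Pl\"ucker coordinates annihilate a given quadratic form $Q$. The line through $p$ with direction $dp$ has coordinates $dp^i$ and $p^idp^j-p^jdp^i$, so it belongs to the complex when the {\it Monge form} $Q(dp^i,\ p^idp^j-p^jdp^i)$ vanishes. Equation (\ref{u}) is {\it associated} with the complex if (\ref{conf}) equals this form times a nowhere vanishing function of $p$. The main theorem of Ferapontov and Moss \cite{FM} identifies these equations with the linearly degenerate ones, whose definition is recalled in Sect.~2.

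\medskip

\noindent {\bf Main Theorem.} {\it For $n\geq 3$, each of the following properties implies the other two.

\noindent (i) Equation (\ref{u}) is associated with some quadratic complex of lines in $P^n$.

\noindent (ii) Equation (\ref{u}) is linearly degenerate.

\noindent (iii) There is a covector $\varphi_k$ such that
\begin{equation}
\partial_{(k}f_{ij)}=\varphi_{(k}f_{ij)},
\label{sym}
\end{equation}
where $\partial_k=\partial/\partial p^k$ and the bracketed indices are symmetrised.}

\medskip

In \cite{FM} the equivalence of (ii) and (iii) is derived for $n=3$. The four degeneracy conditions of a travelling wave reduction are expanded in the parameters of the wave, which produces the ten components of (\ref{sym}). The equivalence of (i) and (iii) is quoted there from Akivis and Goldberg \cite{AG} and Safaryan \cite{Saf}. Our aim is to prove both equivalences from the definitions. Introduce
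$$
F(p,v)=f_{ij}(p)v^iv^j, \qquad D=v^k\partial_k .
$$
Then (\ref{sym}) becomes
\begin{equation}
DF=\varphi F, \qquad \varphi=\varphi_k(p)v^k,
\label{div}
\end{equation}
so (iii) says that $F$ divides $DF$ as a polynomial in $v$.

Theorem 1 of Sect.~2 gives (ii) $\Leftrightarrow$ (iii) in a few lines, for all $n$ at once: property (ii) means that $DF/F$ is linear on every plane, and such a function is linear. Theorem 2 of Sect.~3 gives (i) $\Leftrightarrow$ (iii). Its main point is that $\varphi_kdp^k$ is closed. A conic is determined by a small arc, and therefore the cones $F=0$ vary rationally along each null line. The exterior derivative of $\varphi_kdp^k$, contracted with the direction of the line, then gives a rational function which has no poles and vanishes at infinity. This works apart from one special case, where a single cross-differentiation suffices. Sect.~4 contains remarks on the hypotheses and on the classification results of \cite{FM}.

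Several ingredients have appeared before. The form (\ref{div}) of condition (\ref{sym}) is used in \cite{FM2}, and a divisibility criterion for completely exceptional hyperbolic equations is given in \cite[Prop.~3.6]{GMM}. Solutions of (\ref{div}) are the relative Killing tensors of \cite{Kr}, where it is noted that they can be rescaled to Killing tensors exactly when $\varphi$ is closed. Killing tensors of flat space are well understood \cite{Th, MMS}, and are identified with Monge forms in \cite{FPV}; Sect.~3.2 is a short proof of this known fact. Continuation along lines is modelled on the method of Hwang and Mok \cite{HM}. The special case adapts the passage from compatible light cones to a Weyl connection \cite{MS}, and the known rigidity of projectively flat Weyl connections, see \cite{Mak}. None of these results is assumed below. We have not been able to consult \cite{AG, Saf}, so our comparison is with the proof as presented in \cite{FM}.

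\section{Linearly degenerate PDEs}

This section shows that linear degeneracy is the divisibility of $DF$ by $F$, first in two dimensions (Sect.~2.1) and then in general (Sect.~2.2). Divisibility is unaffected by a rescaling of the equation, since in (\ref{div})
\begin{equation}
F\to\rho(p) F \qquad \mbox{gives} \qquad \varphi_k\to\varphi_k+\partial_k\rho/\rho.
\label{gauge}
\end{equation}

\subsection{Second order PDEs in 2D}

A system $p_t+A(p)p_x=0$ is linearly degenerate if each eigenvalue of $A$ has zero derivative along its own eigenvector \cite{Lax}. For $2\times 2$ matrices we use this condition, as in \cite{FM}, in the form
\begin{equation}
W:=\nabla (\det A)-\nabla ({\rm tr}\, A)\, A=0.
\label{ld}
\end{equation}
The two versions agree when the eigenvalues $\lambda, \mu$ are distinct, because $Ar=\lambda r$ gives $Wr=(\mu-\lambda)(\nabla\lambda) r$.

Wherever $f_{11}\neq 0$, equation (\ref{u}) with $n=2$ can be written as $u_{tt}+\tau u_{tx}+\delta u_{xx}=0$. For $p=(u_t,u_x)$ this is the above system with
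$$
A=\begin{pmatrix} \tau & \delta\\ -1 & 0\end{pmatrix},
$$
and the equation is called linearly degenerate if (\ref{ld}) holds. Writing $v=(X,Y)$, we have $F=X^2+\tau XY+\delta Y^2$ and $W=(\partial_1\delta+\partial_2\tau-\tau\partial_1\tau,\ \partial_2\delta-\delta\partial_1\tau)$. Division with remainder in $X$ gives
$$
DF=(\partial_1\tau)\,YF+Y^2(W_1X+W_2Y).
$$
Hence {\it (\ref{ld}) holds if and only if $F$ divides $DF$.}

\subsection{Second order PDEs in higher dimensions}

Let $\xi,\eta,\zeta$ be linear forms in $x^1,\dots,x^n$, with $\xi,\eta$ independent. The substitution $u=w(\xi,\eta)+\zeta$ turns (\ref{u}) into a two-dimensional equation for $w$, called a travelling wave reduction. By definition \cite{FM}, equation (\ref{u}) is {\it linearly degenerate} if every such reduction is.

\begin{theorem}
Equation (\ref{u}) is linearly degenerate if and only if (\ref{div}) holds for some covector $\varphi_k$.
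\end{theorem}

\Proof

If $e,e',p_0$ are the coefficient vectors of $\xi,\eta,\zeta$, then $p=p_0+w_\xi e+w_\eta e'$. The forms $F$ and $DF$ of the reduction are thus the restrictions of $F$ and $DF$ to the affine plane $p_0+\langle e,e'\rangle$. By Sect.~2.1, (\ref{div}) implies that all reductions are linearly degenerate.

Conversely, fix $p$ and consider the rational function $\varphi(v)=DF/F$. If $F(p,e)\neq0$, then by Sect.~2.1 it is linear on every plane $\langle e,e'\rangle$. Its second derivative at $e$ in any direction $e'$ is therefore zero. So the Hessian of $\varphi$ vanishes identically, and $\varphi$, being homogeneous of degree one, is linear. Evaluating $DF/F$ on a basis of non-null vectors shows that $\varphi$ is smooth in $p$. \hfill $\square$

\medskip

\noindent {\bf Example.} For $\alpha u_{x^3}u_{x^1x^2}+\beta u_{x^2}u_{x^1x^3}+\gamma u_{x^1}u_{x^2x^3}=0$ with $\alpha\beta\gamma\neq0$ we find $DF=(\alpha+\beta+\gamma)v^1v^2v^3$. Since $F$ is irreducible, linear degeneracy means $\alpha+\beta+\gamma=0$. This is the equation of the tetrahedral complex, see \cite{FM}.

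\section{Conformal structures of quadratic line complexes}

Together with Theorem 1, the next statement proves the Main Theorem.

\begin{theorem}
Let $n\geq 3$. Then (\ref{div}) holds for some covector $\varphi_k$ if and only if
$$
F=\rho(p)\,Q(v^i,\ p^iv^j-p^jv^i),
$$
where $\rho$ vanishes nowhere and $Q$ is a quadratic form with constant coefficients.
\end{theorem}

One direction is immediate: $D$ annihilates $v^i$ and $p^iv^j-p^jv^i$, so such an $F$ satisfies (\ref{div}) with $\varphi=D\rho/\rho$. For the other we show that $\varphi$ is closed (Sect.~3.1), and then construct $Q$ (Sect.~3.2).

\subsection{The covector $\varphi$ is closed}

\begin{proposition}
If $n\geq3$ and (\ref{div}) holds, then $\omega_{kl}:=\partial_k\varphi_l-\partial_l\varphi_k=0$.
\end{proposition}

\Proof

Take any point of $\cal U$ as the origin, and replace $f_{ij}$ and $\varphi_k$ by their formal Taylor series. After a complex linear change of coordinates, $f_{ij}(0)$ is the nondegenerate matrix with zeros on the diagonal and ones elsewhere. By symmetry it is enough to prove $\omega_{32}(0)=0$. We may therefore restrict $p$ and $v$ to the first three coordinates, and write $p=(x,y,z)$. Let $L$ be the field of fractions of $\mathbb{C}[[x,y,z]]$. By (\ref{gauge}), multiplying $F$ by a nonzero element of $L$ does not change $\omega$.

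We parametrise the null lines by
$$
p=(a,b,0)+t\,r, \qquad r=(c,\ h(a,b,c),\ 1),
$$
where the series $h$, with $h(0)=0$, is defined by $F(p,r)=0$ at $t=0$. It exists by the implicit function theorem, and $h(0,0,c)=-c/(1+c)$. By (\ref{div}), $F(p,r)$ satisfies a linear homogeneous ODE in $t$, so for all $t$
\begin{equation}
F(p,r)=0.
\label{null}
\end{equation}
The substitution $(a,b,c,t)\mapsto(x,y,z,c)$ is invertible. Thus, if $K$ is the field of fractions of $\mathbb{C}[[a,b,c]]$, both $L$ and $K(t)$ lie in the field of fractions of $\mathbb{C}[[a,b,c,t]]$. Put
$$
J=1+th_b, \qquad N=t(h_c-th_a), \qquad T=h_a+h_bh_c,
$$
where the subscripts denote derivatives. For $g\in L$ the chain rule gives
\begin{equation}
g_y=\frac{g_b}{J}=\frac{g_c-tg_a}{N}, \qquad g_x=g_a-th_ag_y, \qquad g_z=g_t-cg_x-hg_y.
\label{chain}
\end{equation}
In particular, $Z=\partial_c-t\partial_a-(N/J)\partial_b$ annihilates $L$; it is the derivative in $c$ at fixed $p$.

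\medskip

\noindent {\bf Case 1 (generic): $T$ is not the zero series.}

\smallskip

\noindent {\it Step 1: the ratios of the $f_{ij}$ are rational in $t$.} Applying powers of $Z$ to (\ref{null}) we get
$$
f_{ij}\,Z^m(r^ir^j)=0, \qquad m=0,1,2,\dots
$$
This is a linear system for the six $f_{ij}$ with coefficients in $K(t)$. The coefficients are also power series, whose values at the origin are the derivatives at $c=0$ of the functions $r^ir^j|_{p=0}$. At $p=0$ the components of $(1+c)r=(c+c^2,\,-c,\,1+c)$ form a basis of the polynomials of degree $\leq2$, so these functions span a five-dimensional space. Hence some $5\times5$ minor of the system is nonzero. By Cramer's rule, the ratios of the $f_{ij}$ lie in $K(t)$.

\smallskip

\noindent {\it Step 2: differentiation in $x,y,z$ creates no poles.} Let $\pi$ be an irreducible polynomial in $K[t]$, or $\pi=\infty$. Let ${\cal O}_\pi$ be the ring of those $g\in L\cap K(t)$ which have no pole at $\pi$. For such $g$, the derivatives $g_a,g_b,g_c,g_t$ lie in $K(t)$ and have no pole at $\pi$.

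The polynomials $J$ and $N$ are coprime: either $J=1$, or $N$ takes the value $-T/h_b^2\neq0$ at the root of $J$. So if $\pi$ is finite, one of the two formulae (\ref{chain}) for $g_y$ shows that $g_y\in{\cal O}_\pi$. Moreover $h_a$ and $h_b$ are not both zero, so $\deg J=1$ or $\deg N=2$. Thus if $\pi=\infty$, one of the same formulae gives $g_y=O(1/t)$. In either situation the rest of (\ref{chain}) gives $g_x,g_z\in{\cal O}_\pi$.

\smallskip

\noindent {\it Step 3: Liouville's argument.} Given $\pi$, Step 1 allows us to divide $F$ by one of its coefficients so that all $f_{ij}$ lie in ${\cal O}_\pi$ and one of them equals $1$. By Step 2, the coefficients of $DF$ lie in ${\cal O}_\pi$. So do those of $\varphi=DF/F$, because the least order at $\pi$ of the coefficients of a polynomial is additive under multiplication (Gauss's lemma). By Step 2 again, $\omega_{kl}\in{\cal O}_\pi$. Since $\omega$ does not depend on the normalisation, this holds for every $\pi$, and so $\omega_{kl}\in K[t]$. In the normalisation belonging to $\pi=\infty$,
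$$
r^k\omega_{k2}=(\varphi_2)_t-r^k(\varphi_k)_y=O(1/t).
$$
The left hand side is a polynomial in $t$, hence zero. At the origin this reads $\omega_{32}(0)=0$.

\medskip

\noindent {\bf Case 2 (special): $T=0$.}

\smallskip

\noindent Put $E=\partial_a+h_c\partial_b$ and $s=(1,h_c,0)$. Now $Er=0$, $Ep=s$, $Z=\partial_c-tE$ and $Zr=s$. Let $P$ and $V$ be the gradients of $F$ in $p$ and in $v$. Applying $\partial_t$, $E$, $Z$ to (\ref{null}), and using $V\cdot v=2F$, we see that at $v=r$ both $P$ and $V$ annihilate $r$ and $s$. So $P\times V$ vanishes at the point $r$ of the nonsingular conic $F=0$. The coordinate $c$ of this point is transcendental over $L$, and therefore $P\times V=FC$, where the components of $C$ are linear forms in $v$ over $L$.

The components of $V$ are independent linear forms, so $C\cdot V=0$ forces $C=\alpha\times V$ with $\alpha\in L^3$. Then $(P-F\alpha)\times V=0$, that is,
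\begin{equation}
\partial_kF=\alpha_kF+\beta V_k
\label{weyl}
\end{equation}
for a linear form $\beta=\beta_kv^k$ over $L$. Contraction with $v^k$ gives $\varphi_k=\alpha_k+2\beta_k$, and differentiation in $v^l$ gives $\partial_kV_l=\alpha_kV_l+\beta_lV_k+2\beta f_{kl}$. Using the latter, the curl of (\ref{weyl}) in $p$ becomes
$$
F\,{\rm curl}\,\alpha+B\times V=0, \qquad B_k=\partial_k\beta-\beta_k\beta .
$$
The scalar product with $V$ shows that ${\rm curl}\,\alpha=0$. Hence $B=\kappa V$ with $\kappa\in L$, so that $\partial_k\beta_l=\beta_k\beta_l+2\kappa f_{kl}$ is symmetric in $k,l$. Thus $\alpha$ and $\beta$ are closed, and so is $\varphi$. \hfill $\square$

\subsection{The equation of the complex}

\centerline{\bf Proof of Theorem 2:}

\medskip

Assume (\ref{div}). By Proposition 1, on any ball in $\cal U$ we have $\varphi_k=\partial_k\rho/\rho$ for some nowhere vanishing $\rho$. Then $M=F/\rho$ satisfies $DM=0$, which means that $M(p+tv,v)$ is independent of $t$. Hence, for $p,q$ in the ball,
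$$
M(p,\,q-p)=M(q,\,p-q).
$$
The left hand side is a polynomial of degree $\leq2$ in $q$, and the right hand side is one in $p$. By interpolation in $q$, their common value is a polynomial in $(p,q)$. It homogenises to a symmetric biquadratic form $G(X,Y)$ in two vectors with $n+1$ components, for which
$$
G\big((p,1),(q,\sigma)\big)=M(p,\,q-\sigma p).
$$
In particular, $G(X,Y+\lambda X)=G(X,Y)$ for all $\lambda$.

Let $S$ be the polarisation of $G$, so that $G(X,Y)=S(X,X;Y,Y)$. It is symmetric within each pair of arguments and under exchange of the pairs. The term linear in $\lambda$ gives $S(X,X;X,Y)=0$, and differentiating this in $X$ along $Y$ gives $2S(X,Y;X,Y)=-G(X,Y)$. The expression
$$
S(X,X';Y,Y')-S(X,Y';Y,X')
$$
is skew in $X,Y$ and in $X',Y'$, so it is a bilinear form in $X\wedge Y$ and $X'\wedge Y'$. For $X'=X$, $Y'=Y$ it equals $\frac32G(X,Y)$. Therefore $G(X,Y)=Q(X\wedge Y)$ for a quadratic form $Q$. Taking $X=(p,1)$ and $Y=(v,0)$ we obtain
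$$
M=Q(v^i,\ p^iv^j-p^jv^i).
$$

On the overlap of two balls, the ratio of the two polynomials $M$ is a function of $p$ annihilated by $D$, hence a nonzero constant. As $\cal U$ is connected, one form $Q$ serves on all of $\cal U$. Theorem 2 and the Main Theorem are proved. \hfill $\square$

\section{Remarks on the hypotheses and on normal forms}

\noindent {\bf Remark 1.} The assumption $n\geq3$ is needed only in Proposition 1, which fails for $n=2$. If $\partial_2m+m\partial_1m=0$, then $F=(v^1-mv^2)v^2$ satisfies (\ref{div}) with $\varphi=-(\partial_1m)v^2$. This covector is not closed when $\partial_1^2m\neq0$. In the plane, one null direction carries no information about the other, so Step 1 has no analogue.

\medskip

\noindent {\bf Remark 2.} Proposition 1 cannot be obtained by differentiating (\ref{sym}) once or twice at a point. Indeed, put $\theta=p^1v^2-p^2v^1$ and $F=v\cdot v+(p\cdot v)\,\theta$. Then
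$$
DF-\theta F=-(p\cdot v)\,\theta^2
$$
is cubic in $p$. So (\ref{sym}) holds at the origin, together with its first and second derivatives, for the non-closed form $p^1dp^2-p^2dp^1$. This is the reason for arguing along whole null lines.

\medskip

\noindent {\bf Remark 3.} For $n=3$, the Main Theorem converts the classical list of eleven Segre types of quadratic complexes \cite{Jessop} into the normal forms of linearly degenerate equations written out in \cite{FM}. The selection of the conformally flat and the integrable members of that list is a separate computation in \cite{FM}, which we do not revisit.

\end{document}
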